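\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\epsilon}
\newcommand{\bra}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of the Large Deviation Principle for
Self-Intersection Local Times in $\Z^d$ with $d\ge 5$.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asselah showed that in dimension $d\ge5$ the self-intersection local time of a
random walk of length $n$ exceeds its mean by $n\xi$ with probability
$\exp(-(\I+o(1))\sqrt{n\xi})$, where $\I$ is the constant of Chen and
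M\"orters. We give a short and self-contained proof, which produces $\I$
directly, without path surgery or subadditivity. It applies to every excess of
order strictly between $n^{2/3}$ and $n^2$.
\end{abstract}

{\em Running head}: A short proof of the LDP for self-intersections.

\section{Introduction.}\label{sec-intro}

Let $d\ge5$, and let $(S_i)_{i\ge0}$ be the random walk on $\Z^d$ which starts
at $0$ and whose steps are uniform on the set made of $0$ and its $2d$
neighbours. We write $P$ and $E$ for probability and expectation, $\Pi$ for the
transition operator, and $G(x)=\sum_{i\ge0}P(S_i=x)$ for Green's function. The
local times during a set $J$ of times are
\[
l_J(x)=\sum_{i\in J}\ind\{S_i=x\},\qquad\text{and}\qquad l_n=l_{[0,n[}.
\]
The self-intersection local time $\|l_n\|_2^2=\sum_x l_n(x)^2$ counts the
ordered pairs of times before $n$ at which the walk occupies the same site. Its
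mean $e_n=E[\|l_n\|_2^2]$ is of order $n$, and our subject is the probability
of exceeding this mean by a large amount.

The answer depends on the dimension. For $d\le3$ we refer to Chen's
book~\cite{Chen}. For $d\ge5$, Asselah and Castell~\cite{AC} found that an
excess of order $n$ has a cost of order $\sqrt n$, and is due to the most
visited sites. For continuous-time walks and deviations far above the mean,
Castell~\cite{Castell} and Laurent~\cite{Laurent} obtained exact rates in
critical and supercritical dimensions, by means of isomorphism theorems.
K\"onig~\cite{Konig} compares the available techniques.

The rate in $d\ge5$ first appeared in the work of Chen and M\"orters~\cite{CM}
on the mutual intersections of independent walks. For $h\ge0$ in
$l^2=l^2(\Z^d)$, consider the kernel
\[
U_h(x,y)=\sqrt{e^{h(x)}-1}\ \big(G(x-y)-\delta_x(y)\big)\ \sqrt{e^{h(y)}-1}.
\]
With $\|\cdot\|$ denoting the operator norm on $l^2$, their constant is
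\begin{equation}\label{def-I}
\I=\I_{CM}=\inf\big\{\|h\|_2:\ h\in l^2,\ h\ge0,\ \|U_h\|\ge1\big\}.
\end{equation}
We prove the following.

\begin{theorem}\label{th-main}
Let $d\ge5$. Then $0<\I<\infty$, and for any positive sequence $t=t_n$ such
that $t/n^{1/3}\to\infty$ and $t/n\to0$,
\begin{equation}\label{main}
\lim_{n\to\infty}\frac1t\log P\big(\|l_n\|_2^2-e_n\ge t^2\big)=-\I.
\end{equation}
In particular, for every $\xi>0$,
\begin{equation}\label{main-xi}
\lim_{n\to\infty}\frac1{\sqrt n}\log P\big(\|l_n\|_2^2-e_n\ge n\xi\big)
=-\I_{CM}\sqrt\xi.
\end{equation}
\end{theorem}

\begin{remark}
Formula \eqref{main-xi} is the case $t=\sqrt{n\xi}$ of \eqref{main}. It is
Asselah's theorem \cite[Theorem 1.1]{A09}, with the identification of the
constant included (see also \cite{A08}).
\end{remark}

The proof in \cite{A09}, which is the only one we know of, starts from the
level set estimates of \cite{AC}. It gathers the most visited sites into a
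bounded region by surgery on the paths, and shows that they can be visited
within a time of order $\sqrt n$. Subadditivity then gives a limit, whose value
is deduced from the theorem of Chen and M\"orters. We replace the surgery, the
reduction of time, the subadditivity and the identification by one inequality
and its matching lower bound.

\begin{proposition}\label{prop-profile}
For every $n\ge1$ and every finitely supported $k:\Z^d\to[0,\infty[$,
\begin{equation}\label{profile}
P\big(l_n(x)\ge k(x)\text{ for all }x\big)\le
e^{\I}\,(2n)^{d/2}\,\exp\big(-\I\,\|k\|_2\big).
\end{equation}
\end{proposition}

The exponent in \eqref{profile} has the exact constant, and it does not depend
on where the support of $k$ lies. There is thus no need to move the most
visited sites: a union bound over their positions and their local times is
enough.

Here is the plan. In Section~\ref{sec-rate} we express $\I$ through a
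Feynman--Kac operator. In Section~\ref{sec-high} we deduce
Proposition~\ref{prop-profile}, and apply it to the sites visited more than
$t^{2/3}$ times. Section~\ref{sec-low} shows that the other sites play no part.
Section~\ref{sec-limit} contains the lower bound, obtained by stopping a
submartingale, and the end of the proof. A moment computation is left to the
Appendix.

We quote only one fact about random walks, the bound
$G(x)\le C(1+|x|)^{2-d}$ (see \cite[Theorem 4.3.1]{LL}). Since
$\frac74(d-2)>d$ when $d\ge5$, it gives
\begin{equation}\label{green}
\|G\|_2\le\|G\|_q<\infty,\qquad\text{where}\quad q=\tfrac74
\quad\text{throughout.}
\end{equation}
No result of \cite{A09}, \cite{AC} or \cite{CM} is assumed. Several of the
ideas, however, are borrowed.
\begin{itemize}
\item Lemma~\ref{lem-rate} is an instance of the Birman--Schwinger principle
\cite[Section XIII.3]{RS}. Feynman--Kac bounds, tilting by a Perron eigenvector
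and linearizing a norm by duality are standard in the theory of Donsker and
Varadhan; see \cite{Chen,Konig}. A spectral formula for the tail of the total
time spent in a fixed finite set is in \cite{CFRRS}.
\item Splitting the sites according to their local times, with a union bound
over the most visited ones, comes from \cite{AC,A09}. Estimates close to
Proposition~\ref{prop-low} are proved in \cite{AC} and
\cite[Theorem 1.2]{A10}, by an analysis of many level sets. We use the same
dyadic decomposition of time as they do (see Le Gall~\cite{LG}), but a single
level.
\item Lemma~\ref{lem-moment} is a symmetric form of \cite[Lemma 1.4]{A08},
which is also in \cite{A09}. We reproduce its proof, whose method is that of
\cite{KMSS}. The use of an exponent $q<2$ to discard small local times is
also taken from \cite{A08,A09}.
\end{itemize}
To our knowledge, the use of \eqref{profile} for this problem is new, as is the
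range of $t$ in \eqref{main}. We do not treat the regime $t=O(n^{1/3})$, nor
the applications to random sceneries given in \cite{A09}.

\section{Preliminaries on the Rate.}\label{sec-rate}

We identify a function with the operator of multiplication by it. For $h\ge0$
in $l^2$, set
\[
A_h=e^{h/2}\,\Pi\,e^{h/2}.
\]
Inequalities between self-adjoint operators refer to their quadratic forms. If
a symmetric kernel $B$ has nonnegative entries, then
$|\bra{f,Bf}|\le\bra{|f|,B|f|}$. Hence $\|B\|$ is the supremum of $\bra{f,Bf}$
over finitely supported $f\ge0$ with $\|f\|_2=1$. In particular $\|B\|\le1$ is
equivalent to $B\le1$, and $\|B\|$ increases with the entries of $B$.

\begin{lemma}\label{lem-rate}
We have $0<\I<\infty$, and
\begin{equation}\label{rate}
\I=\inf\big\{\|h\|_2:\ h\in l^2,\ h\ge0,\ \|A_h\|>1\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $V=e^h-1$. Expanding the exponential gives $\|V\|_2\le e^{\|h\|_2}-1$.
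The Hilbert--Schmidt bound and $2V(x)V(y)\le V(x)^2+V(y)^2$ give
\[
\|U_h\|^2\le\sum_{x,y}V(x)V(y)G(x-y)^2\le\|V\|_2^2\,\|G\|_2^2 .
\]
Thus $\I\ge\log(1+1/\|G\|_2)>0$. Also $\I<\infty$, because
$\|U_{b\delta_0}\|=(e^b-1)(G(0)-1)$ is unbounded in $b$.

For $\theta>1$ we have $e^{\theta h}-1\ge\theta(e^h-1)$, so that
$\|U_{\theta h}\|\ge\theta\|U_h\|$. We may therefore write $\|U_h\|>1$ in
\eqref{def-I}, and it remains to prove that $\|A_h\|\le1$ if and only if
$\|U_h\|\le1$.

For $0<s<1$, the operator $G_s=(1-s\Pi)^{-1}=\sum_{i\ge0}s^i\Pi^i$ is bounded
and positive definite. With $D=\sqrt{1-e^{-h}}$,
\begin{align*}
sA_h\le1&\iff s\Pi\le e^{-h}\iff D^2\le G_s^{-1}\iff DG_sD\le1\\
&\iff D(G_s-1)D\le e^{-h}\iff \sqrt V\,(G_s-1)\,\sqrt V\le1 .
\end{align*}
The first and last steps multiply on the left and on the right by
$e^{\mp h/2}$, which is bounded and invertible. In the third step, both
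inequalities say that $\|DG_s^{1/2}\|\le1$. As $s\uparrow1$, the nonnegative
entries of $sA_h$ and of $\sqrt V(G_s-1)\sqrt V$ increase to those of $A_h$
and $U_h$. We conclude by monotone convergence.
\end{proof}

\section{High Level Sets.}\label{sec-high}

\begin{proof}[Proof of Proposition~\ref{prop-profile}]
We may assume $k\ne0$. Let $0<a<\I$ and $h=a\,k/\|k\|_2$. Then
$\|h\|_\infty\le\|h\|_2=a$, and $\|A_h\|\le1$ by \eqref{rate}. Before time $n$
the walk stays in $Q_n=\,]-n,n[^d\,\cap\,\Z^d$. Summing over its paths,
\[
E\big[e^{\bra{h,l_n}}\big]
=\sum_{x\in Q_n}e^{h(0)/2}A_h^{n-1}(0,x)\,e^{h(x)/2}
\le e^a\bra{\delta_0,A_h^{n-1}\ind_{Q_n}}\le e^a(2n)^{d/2}.
\]
If $l_n\ge k$, then $\bra{h,l_n}\ge a\|k\|_2$. Apply Markov's inequality, and
let $a\uparrow\I$.
\end{proof}

From now on $t=t_n$ is as in Theorem~\ref{th-main}. Note that
$\log n=O(\log t)$ and $n/t^2=o(t)$. We set $T=t^{2/3}$, and write
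$\|l_n\|_2^2=H_n+L_n$ with
\[
H_n=\sum_{x:\ l_n(x)>T}l_n(x)^2,\qquad
L_n=\sum_{x:\ l_n(x)\le T}l_n(x)^2 .
\]

\begin{corollary}\label{cor-high}
For $0<\theta\le1$,
\[
\limsup_{n\to\infty}\frac1t\log P\big(H_n\ge\theta^2t^2\big)\le-\theta\,\I .
\]
\end{corollary}

\begin{proof}
Let $K=\lceil t^{2/3}\rceil$, so that $KT^2\ge t^2$, and suppose that
$H_n\ge\theta^2t^2$. Select $K$ of the sites where $l_n>T$, or all of them if
there are fewer than $K$. Let $k$ equal $l_n$ on the selected sites and $0$
elsewhere. In both cases $l_n\ge k$ and $\|k\|_2\ge\theta t$. The number of
functions $k:Q_n\to\{0,\dots,n\}$ supported on at most $K$ sites is at most
\[
\big((2n)^d(n+1)\big)^K=\exp\big(O(t^{2/3}\log n)\big)=e^{o(t)} .
\]
Sum \eqref{profile} over those which satisfy $\|k\|_2\ge\theta t$.
\end{proof}

\section{Low Level Sets.}\label{sec-low}

This section is devoted to the following estimate.

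\begin{proposition}\label{prop-low}
For every $\e>0$,
\[
\lim_{n\to\infty}\frac1t\log P\big(L_n-e_n\ge\e t^2\big)=-\infty .
\]
\end{proposition}

We need one bound on mutual intersections, which is proved in the Appendix.

\begin{lemma}\label{lem-moment}
Let $l_\infty$ and $\tilde l_\infty$ be the total local times of two
independent copies of the walk, and let
$W=\|(l_\infty\tilde l_\infty)^{1/2}\|_q$. Then $E[e^{cW}]\le2$, where
$c=1/(2\|G\|_q)$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop-low}]
{\it Dyadic decomposition.} For $0\le j\le\log_2n$, let $\RR_j$ be the set of
odd multiples of $2^j$ in $]0,n[$. Thus $|\RR_j|\le n2^{-j}$. For $r\in\RR_j$,
set
\[
J_r^-=[r-2^j,r[,\qquad J_r^+=[r,r+2^j[\,\cap\,[0,n[,\qquad
v_r=\big(l_{J_r^-}\,l_{J_r^+}\big)^{1/2}.
\]
A pair of times $i<i'$ in $[0,n[$ belongs to $J_r^-\times J_r^+$ for exactly
one $r$, namely the integer of $]i,i']$ which is divisible by the highest power
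of $2$. Therefore
\begin{equation}\label{dyadic}
l_n(x)^2=l_n(x)+2\sum_{0<r<n}v_r(x)^2\qquad\text{for all }x\in\Z^d.
\end{equation}
Seen from $S_r$, the path before time $r$, read backwards, and the path after
time $r$ are independent copies of the walk, because the steps are symmetric.
So $W_r=\|v_r\|_q$ is stochastically dominated by $W$, and $E[e^{cW_r}]\le2$.

\smallskip
{\it Truncation.} Fix $M>0$, and define
\[
X_r=\ind\{W_r\le Mt\}\ \sum_x\min\big(v_r(x),T\big)^2 .
\]
This variable depends only on the increments of the walk inside
$J_r^-\cup J_r^+$. For a given $j$ these intervals are disjoint, so the $X_r$,
$r\in\RR_j$, are independent. By \eqref{dyadic}, $e_n\ge n+2\sum_rE[X_r]$.
Moreover $v_r(x)\le T$ whenever $l_n(x)\le T$, so \eqref{dyadic} also gives
\begin{equation}\label{low-sum}
L_n-e_n\le2\sum_{0<r<n}\big(X_r-E[X_r]\big)
\qquad\text{on the event }\big\{\max_rW_r\le Mt\big\}.
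\end{equation}
The complement of this event has probability at most $2ne^{-cMt}$.

We have two bounds on $X_r$. The first uses $\|v_r\|_2\le\|v_r\|_q$, and the
second uses $\min(v,T)^2\le T^{1/4}v^{7/4}$:
\begin{equation}\label{two-bounds}
X_r\le W_r^2,\qquad
X_r\le T^{1/4}\,W_r^{7/4}\,\ind\{W_r\le Mt\}\le M^{3/4}\,t^{11/12}\,W_r .
\end{equation}

{\it Exponential Chebyshev inequality.} Let $\lambda_j=M(j+1)^2/t$. Since
$j=O(\log t)$, the second bound in \eqref{two-bounds} shows that, for $n$ large,
$\lambda_jX_r\le cW_r/2$ for all $j$ and all $r\in\RR_j$. The inequality
$e^y\le1+y+y^2e^y$ for $y\ge0$, and the first bound in \eqref{two-bounds}, then
give
\[
E\big[e^{\lambda_jX_r}\big]\le
1+\lambda_jE[X_r]+\lambda_j^2\,E\big[W_r^4e^{cW_r/2}\big]
\le\exp\big(\lambda_jE[X_r]+C\lambda_j^2\big),
\]
where $C$ depends only on $d$. By independence,
\begin{equation}\label{chernoff}
P\Big(\sum_{r\in\RR_j}\big(X_r-E[X_r]\big)\ge\frac{\e t^2}{4(j+1)^2}\Big)
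\le\exp\Big(-\frac{\e Mt}4+CM^2\,\frac{(j+1)^4}{2^j}\,\frac n{t^2}\Big).
\end{equation}
The last term in the exponent is $o(t)$, uniformly in $j$. As
$\sum_{j\ge0}(j+1)^{-2}<2$, we obtain from \eqref{low-sum} and \eqref{chernoff}
\[
P\big(L_n-e_n\ge\e t^2\big)\le2ne^{-cMt}+(1+\log_2n)\,e^{-\e Mt/4+o(t)} .
\]
Since $M$ is arbitrary, the proposition follows.
\end{proof}

\section{The Limit.}\label{sec-limit}

\subsection{A Stopped Submartingale.}

The next lemma is the counterpart of Proposition~\ref{prop-profile}.

\begin{lemma}\label{lem-lower}
For every $a>\I$ there are $\kappa,b>0$ such that, for all $u>0$,
\[
P\big(\|l_m\|_2\ge u\big)\ge\kappa\,e^{-au},\qquad\text{where }
m=\lceil bu\rceil .
\]
\end{lemma}

\begin{proof}
By \eqref{rate}, there is $h\ge0$ with $\|h\|_2<a$ and $\|A_h\|>1$. The
restriction of $A_h$ to a large enough box $\Lambda\ni0$ still has norm greater
than $1$. This restriction is an irreducible nonnegative symmetric matrix, so
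by the Perron--Frobenius theorem it has an eigenvector $\varphi>0$ with
eigenvalue greater than $1$. Extend $\varphi$ by $0$ outside $\Lambda$, and put
$f=e^{h/2}\varphi$. Then $e^h\,\Pi f=e^{h/2}A_h\varphi\ge f$ on all of $\Z^d$,
and so
\[
Z_i=e^{\bra{h,l_i}}f(S_i),\qquad i\ge0,
\]
is a submartingale, with $Z_0=f(0)>0$.

Take $b=|\Lambda|^{1/2}$, and let $\tau\ge1$ be the first time $i$ at which
$S_i\notin\Lambda$ or $\|l_i\|_2\ge u$. If the walk stays in $\Lambda$ during
$[0,m[$, then $m=\|l_m\|_1\le b\|l_m\|_2$, so that $\|l_m\|_2\ge u$. Hence
$\tau\le m$ in all cases. Next, $\|l_\tau\|_2\le\|l_{\tau-1}\|_2+1\le u+1$, so
$\bra{h,l_\tau}\le a(u+1)$ by the Cauchy--Schwarz inequality. Finally,
$Z_\tau\ne0$ forces $S_\tau\in\Lambda$, and then
$\|l_m\|_2\ge\|l_\tau\|_2\ge u$. Optional stopping gives
\[
f(0)\le E[Z_\tau]\le\|f\|_\infty\,e^{a(u+1)}\,P\big(\|l_m\|_2\ge u\big).
\qedhere
\]
\end{proof}

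\subsection{Proof of Theorem~\ref{th-main}.}

We know from Lemma~\ref{lem-rate} that $0<\I<\infty$.

\smallskip
{\it Upper bound.} For $0<\theta<1$,
\[
P\big(\|l_n\|_2^2-e_n\ge t^2\big)\le
P\big(H_n\ge\theta^2t^2\big)+P\big(L_n-e_n\ge(1-\theta^2)t^2\big).
\]
By Corollary~\ref{cor-high} and Proposition~\ref{prop-low}, the upper limit in
\eqref{main} is at most $-\theta\I$. Let $\theta\uparrow1$.

\smallskip
{\it Lower bound.} Fix $a>\I$ and $\e>0$, and use Lemma~\ref{lem-lower} with
$u=(1+\e)t$. Then $m=O(t)$, so $m<n$ for $n$ large. The variable
$Y=\|l_{[m,n[}\|_2^2$ is independent of $\|l_m\|_2$, has mean $e_{n-m}\ge1$,
and satisfies
\[
\|l_n\|_2^2\ge\|l_m\|_2^2+Y .
\]
Since $Y\le n^2$, we have $e_{n-m}\le(e_{n-m}-1)+n^2P(Y\ge e_{n-m}-1)$, that
is,
\[
P\big(Y\ge e_{n-m}-1\big)\ge n^{-2}.
\]
Also $e_{i+1}-e_i=1+2\sum_{j=1}^iP(S_j=0)\le2G(0)$ for every $i$, so
$e_n-e_{n-m}\le2G(0)m$. Consequently, if $\|l_m\|_2\ge u$ and
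$Y\ge e_{n-m}-1$, then for $n$ large
\[
\|l_n\|_2^2-e_n\ge(1+\e)^2t^2-2G(0)m-1\ge t^2 .
\]
By independence,
\[
P\big(\|l_n\|_2^2-e_n\ge t^2\big)\ge\kappa\,n^{-2}\,e^{-a(1+\e)t}.
\]
As $\log n=o(t)$, the lower limit in \eqref{main} is at least $-a(1+\e)$. Let
$a\downarrow\I$ and $\e\downarrow0$. \qed

\section{Appendix.}

\begin{proof}[Proof of Lemma~\ref{lem-moment}]
Fix an integer $p\ge1$, and let
$F(x_1,\dots,x_p)=E[\prod_{i=1}^pl_\infty(x_i)]$. Ordering the $p$ times of
visit and using the Markov property, we get
\[
F(x_1,\dots,x_p)\le\sum_\pi\prod_{i=1}^pG\big(x_{\pi(i)}-x_{\pi(i-1)}\big),
\]
where $\pi$ runs over the permutations of $\{1,\dots,p\}$ and $x_{\pi(0)}=0$.
Each of the $p!$ terms has norm $\|G\|_q^p$ in $l^q((\Z^d)^p)$, so
$\|F\|_q\le p!\,\|G\|_q^p$. Now
$W^q=\sum_x(l_\infty(x)\tilde l_\infty(x))^{q/2}$. By independence, and by
Jensen's inequality with $q/2\le1$,
\[
E[W^{qp}]=\sum_{x_1,\dots,x_p}
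\Big(E\Big[\prod_{i=1}^pl_\infty(x_i)^{q/2}\Big]\Big)^2
\le\sum_{x_1,\dots,x_p}F(x_1,\dots,x_p)^q .
\]
Hence $E[W^p]\le E[W^{qp}]^{1/q}\le p!\,\|G\|_q^p$, and
$E[e^{cW}]\le\sum_{p\ge0}(c\|G\|_q)^p=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A08} A.~Asselah, On large intersection and self-intersection local
times in dimension five or more. arXiv:0801.3918 (2008).

\bibitem{A09} A.~Asselah, Large deviation principle for self-intersection local
times for random walk in $\Z^d$ with $d\ge5$. {\it ALEA} {\bf 6} (2009),
281--322. arXiv:0707.0813.

\bibitem{A10} A.~Asselah, Shape transition under excess self-intersections for
transient random walk. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}
{\bf 46} (2010). arXiv:0804.2616.

\bibitem{AC} A.~Asselah, F.~Castell, Random walk in random scenery and
self-intersection local times in dimensions $d\ge5$. {\it Probab. Theory
Related Fields} {\bf 138} (2007). arXiv:math/0509721.

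\bibitem{Castell} F.~Castell, Large deviations for intersection local times in
critical dimension. {\it Ann. Probab.} {\bf 38} (2010), 927--953.

\bibitem{Chen} X.~Chen, {\it Random Walk Intersections: Large Deviations and
Related Topics.} Math. Surveys and Monographs 157, Amer. Math. Soc., 2010.

\bibitem{CM} X.~Chen, P.~M\"orters, Upper tails for intersection local times of
random walks in supercritical dimensions. {\it J. London Math. Soc.} (2)
{\bf 79} (2009), 186--210.

\bibitem{CFRRS} E.~Cs\'aki, A.~F\"oldes, P.~R\'ev\'esz, J.~Rosen, Z.~Shi,
Frequently visited sets for random walks. {\it Stochastic Process. Appl.}
{\bf 115} (2005). arXiv:math/0412018.

\bibitem{KMSS} K.~M.~Khanin, A.~E.~Mazel, S.~B.~Shlosman, Ya.~G.~Sinai, Loop
condensation effects in the behavior of random walks. In {\it The Dynkin
Festschrift}, Birkh\"auser, 1994.

\bibitem{Konig} W.~K\"onig, Upper tails of self-intersection local times of
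random walks: survey of proof techniques. arXiv:1011.3125 (2010).

\bibitem{Laurent} C.~Laurent, Large deviations for self-intersection local
times of stable random walks. arXiv:1003.6060 (2010).

\bibitem{LL} G.~F.~Lawler, V.~Limic, {\it Random Walk: A Modern Introduction.}
Cambridge University Press, 2010.

\bibitem{LG} J.-F.~Le Gall, Sur le temps local d'intersection du mouvement
brownien plan et la m\'ethode de renormalisation de Varadhan. In
{\it S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer,
1985.

\bibitem{RS} M.~Reed, B.~Simon, {\it Methods of Modern Mathematical Physics IV:
Analysis of Operators.} Academic Press, 1978.

\end{thebibliography}

\end{document}
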